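# Tight hardness of approximating $d$-Scattered Set in bounded-degree graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge3$ and all sufficiently large $\Delta$, we prove that $d$-Scattered Set on graphs of maximum degree $\Delta$ is NP-hard to approximate within $\Omega(\Delta^{\lfloor d/2\rfloor}/d^3)$. The reduction is deterministic. Thus, unless P = NP, the best polynomial-time ratio is $\Theta(\Delta^{\lfloor d/2\rfloor})$ for every fixed $d\ge3$. The previous lower bound was $\Delta^{\lfloor d/2\rfloor-\epsilon}$, for $d\ge4$ and assuming NP ⊄ BPP.

## 1. Introduction

A vertex set is *$d$-scattered* if its members are at pairwise distance at least $d$. Let $\alpha_d(G)$ be the largest size of such a set in $G$. Throughout, $r=\lfloor d/2\rfloor$, and both $d$ and the degree bound $\Delta$ are constants. "NP-hard" always refers to deterministic polynomial-time reductions.

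### Previous results

The literature is cited from memory.

- **$d$-Scattered Set.** Katsikarelis, Lampis and Paschos [KLP] rule out ratio $\Delta^{r-\epsilon}$ for $d\ge4$ and large $\Delta$, unless NP ⊆ BPP. They also show that greedy algorithms achieve $O(\Delta^r)$. For $d=3$, Eto, Ito, Liu and Miyano [EILM] prove APX-hardness on regular graphs. I know of no later improvement of the lower bound of [KLP].

- **Independent Set ($d=2$).** Chan [Ch] proved hardness $\Omega(\Delta/\log^4\Delta)$. Hardness $\Omega(\Delta/\log^2\Delta)$ was proved under the Unique Games Conjecture [AKS], and later under randomized reductions from NP [BK]. Inserting these results into a reduction like that of [KLP] still loses polylogarithmic factors. An unbounded loss is unavoidable on that route, because Independent Set has an $O(\Delta\log\log\Delta/\log\Delta)$-approximation [Ha].

- **Packing sets of size at most $\kappa$.** Hazan, Safra and Schwartz [HSS] proved NP-hardness of ratio $\Omega(\kappa/\log\kappa)$. Lee, Svensson and Thiery [LST] obtained $\Omega(\kappa)$, assuming NP ⊄ BPP. Cygan [Cy] gave a polynomial-time $(\kappa+1+\epsilon)/3$-approximation for all fixed $\kappa\ge3$ and $\epsilon>0$.

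### What is new

**Theorem 1.** *For every $d\ge3$ there is $\Delta_0(d)$ such that, for every $\Delta\ge\Delta_0(d)$, it is NP-hard to approximate $\alpha_d$ on graphs of maximum degree at most $\Delta$ within a factor*
$$\frac{\Delta^{\lfloor d/2\rfloor}}{10^6\,d^3}.$$

This improves the main theorem of [KLP] in three ways.

1. The loss $\Delta^\epsilon$ disappears, and no logarithmic loss replaces it. For each $d$, the bound is optimal up to a constant factor.
2. The assumption NP ⊄ BPP is weakened to the necessary assumption P ≠ NP.
3. The case $d=3$ is included. The range $d\ge3$ is best possible, since by [Ha] the statement fails for $d=2$ unless P = NP.

Section 7 records an upper bound of $(1/3+o(1))\Delta^r$, so the remaining gap is a factor $O(d^3)$. It also derives $\Omega(\kappa)$ hardness for set packing under P ≠ NP. I have not optimized numerical constants.

### Approach and credit

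Like [LST], we pass through a bounded-degree constraint satisfaction problem (CSP) and encode values by parallel classes of lines. Like [KLP], we represent each selectable object by a graph of small diameter. Combining these ideas meets three obstacles.

- The number of sets containing an element becomes a vertex degree, so it must be far below $\Delta^r$ when $r>1$. Section 3 builds, deterministically, a CSP whose gap is linear in its degree and whose alphabet is only a small power of that degree.
- For even $d$, the longest forbidden paths have a middle edge instead of a middle vertex. Section 4 gives a recursive biclique gadget for this case that loses only a constant factor.
- Auxiliary vertices can themselves enter a scattered set. Section 6 controls them with hubs that create no harmful shortcuts.

## 2. Cited tools

A CSP instance $\Phi$ has variables over an alphabet of size $R$ and a multiset of $m$ constraints. Each constraint consists of a set of distinct variables, whose number is its *arity*, and a list of satisfying assignments to them.

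An *occurrence* of a variable $v$ is a pair $(C,v)$ where $C$ is a constraint containing $v$. The *degree* of $v$ is its number of occurrences. Let $\mathrm{opt}(\Phi)$ be the maximum number of simultaneously satisfiable constraints, and let $\mathrm{val}(\Phi)=\mathrm{opt}(\Phi)/m$.

**Fact A** (Chan [Ch, Theorem 1.1]). *Fix $k\ge3$, a prime power $R\ge k$, and $\epsilon>0$. For instances with alphabet size $R$, arity $k$, and $R^2$ satisfying assignments per constraint, it is NP-hard to distinguish $\mathrm{val}\ge1-\epsilon$ from $\mathrm{val}\le R^{2-k}+\epsilon$.*

Chan's theorem gives the gap $1-\epsilon$ versus $|C|/|A|^k+\epsilon$ for constraints that are translates of any balanced pairwise independent subgroup $C$ of $A^k$, where $A$ is a finite abelian group. Fact A is the case $A=\mathbb F_R$ and
$$C=\{(a+b\xi_1,\dots,a+b\xi_k):a,b\in\mathbb F_R\},$$
with $\xi_1,\dots,\xi_k$ distinct. Constraint weights are removed by rounding and repetition, with the error absorbed in $\epsilon$.

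**Fact B** (explicit expanders). *For every $\lambda>0$ there is an integer $\beta$ such that, for every $n\ge1$, one can construct in time $\mathrm{poly}(n)$ a $\beta$-regular bipartite multigraph with $n$ vertices per side whose biadjacency matrix $A$ satisfies $\|Af\|_2\le\lambda\beta\|f\|_2$ for all $f\perp\mathbf 1$.*

To obtain this form, take constant-degree expanders of every size (see [Di, Lemma 2.1]), add loops, and take a constant power of the adjacency matrix.

Section 5 also uses the prime number theorem and two classical facts stated there.

## 3. A CSP with gap linear in its degree

**Theorem 2.** *Fix an integer $s\ge1$, and put $k=4s+12$ and $K=k^2$. Fix a power of two $R\ge2^{k+1}$ and an integer $D$ with $10<D\le R^s$. Consider instances with alphabet size $R$, arity $K$, exactly $R^2$ satisfying assignments per constraint, and all degrees equal to $D$. On these instances it is NP-hard to distinguish*
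$$\mathrm{val}\ge\tfrac12\qquad\text{from}\qquad\mathrm{val}\le\tfrac5D.$$

We first make all degrees equal to some large constant, by a standard expander replacement (compare [MR]). We then reduce the degree to $D$ with a gadget of constant size, which can be found by exhaustive search. The parameters in this section are those of Theorem 2.

**Lemma 3.** *There is a constant $N$ such that it is NP-hard to distinguish $\mathrm{val}\ge1/2$ from $\mathrm{val}\le2R^{2-k}$ for instances as in Fact A in which every degree equals $N$.*

*Proof.* Take an instance $\Phi$ from Fact A with $\epsilon=R^{2-k}/2$, and discard unused variables. Apply Fact B with $\lambda=\epsilon/(k\sqrt R)$.

Replace each variable $v$ of degree $n_v$ by $n_v$ copies. Join the occurrences of $v$ to its copies by the multigraph of Fact B. Replace each constraint by $\beta^k$ constraints: choose one incident edge at each of its $k$ occurrences, in all possible ways, and impose the original constraint on the chosen copies.

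Every copy has degree $N=\beta^k$. The value does not decrease, since all copies of $v$ may take the value of $v$.

Conversely, fix an assignment to the copies. Let $\mu_v$ be the distribution of the value of a uniformly random copy of $v$. For an occurrence $o$ of $v$, let $\mu_o$ be the distribution of the value at the end of a random edge from $o$. Applying Fact B to the centered indicator vector of a value $a$ gives
$$\mathbb E_o(\mu_o(a)-\mu_v(a))^2\le\lambda^2\mu_v(a).$$
Summing over $a$ and using Cauchy–Schwarz gives $\mathbb E_o\|\mu_o-\mu_v\|_1\le\lambda\sqrt R$.

The satisfied fraction of the replacements of a constraint $C$ is the probability that $C$ holds under the product of its $k$ distributions $\mu_o$. Replacing each $\mu_o$ by the corresponding $\mu_v$ changes this probability by at most the sum of the $k$ distances $\|\mu_o-\mu_v\|_1$. Averaging over $C$, the assignment satisfies a fraction at most
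$$\mathrm{val}(\Phi)+k\lambda\sqrt R=\mathrm{val}(\Phi)+\epsilon.$$
In the no case this is at most $2R^{2-k}$. ∎

Put $\eta=R^{-1/2}$.

**Lemma 4.** *For every $N\ge1$ there are maps $f_1,\dots,f_k:[ND]\to[N]$, each exactly $D$-to-one, such that for every $X\subseteq[ND]$ the set $\Gamma(X)=\{(j,f_j(o)):j\in[k],\ o\in X\}$ satisfies*
$$|\Gamma(X)|\ge\min\{k|X|/2,\ \eta kN\}.$$

*Proof.* Choose the maps independently and uniformly among the $D$-to-one maps. If the conclusion fails, there are a set $S\subseteq[k]\times[N]$ of some size $u$ with $1\le u<\eta kN$, and a set $X$ of size $b=\lceil2u/k\rceil$, such that $\Gamma(X)\subseteq S$.

Put $p=u/(kN)<\eta$ and $S_j=\{x:(j,x)\in S\}$. The set $f_j^{-1}(S_j)$ is a uniformly random subset of $[ND]$ of size $D|S_j|$. So, for fixed $S$ and $X$, the AM–GM inequality gives
$$\Pr[\Gamma(X)\subseteq S]\le\prod_{j=1}^k(|S_j|/N)^b\le p^{kb}.$$
Since $u\le kb/2$ and $b\ge2pN$, the probability of a failure with this $u$ is at most
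$$\binom{kN}{u}\binom{ND}{b}p^{kb}
\le\left[\Big(\frac ep\Big)^{k/2}\frac{eD}{2p}\,p^k\right]^b
\le\left[2^kD\,p^{k/2-1}\right]^b
\le\left[2^kR^{-5/2}\right]^b\le R^{-b}.$$
Here we used $D\le R^s$ and $k/2-1=2s+5$.

Each $b\ge1$ arises from at most $k/2$ values of $u$. The total failure probability is therefore at most $k/(2(R-1))<1$. ∎

*Proof of Theorem 2.* Take an instance from Lemma 3 and repeat every constraint $D$ times. Call the result $\Phi$, and let $m$ be its number of constraints. Identify the occurrences of each variable with $[ND]$. Since $N,D,k$ are constants, we can find the maps of Lemma 4 in constant time.

**Construction.** Replace each variable $v$ by $kN$ *clones* $(v,j,x)$, where $j\in[k]$ and $x\in[N]$. An occurrence $o$ of $v$ *reads* the $k$ clones $(v,j,f_j(o))$.

Replace each constraint by one constraint on the $k^2$ clones read by its occurrences. It requires that the clones read by each occurrence agree, and that the $k$ common values satisfy the original constraint.

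The resulting instance $\Psi$ has $m$ constraints, arity $K$, all degrees equal to $D$, and $R^2$ satisfying assignments per constraint. Clearly $\mathrm{val}(\Psi)\ge\mathrm{val}(\Phi)$.

**Soundness.** Suppose $\mathrm{val}(\Phi)\le2R^{2-k}$, and fix an assignment to $\Psi$. Let $\mu_v(a)$ be the fraction of clones of $v$ with value $a$. Call an occurrence of $v$ *light* if all the clones it reads have the same value $a$, and $\mu_v(a)<\eta$.

Fix $v$ and a value $a$ with $\mu_v(a)<\eta$. Let $X$ be the set of occurrences of $v$ that read only the value $a$. Then
$$|\Gamma(X)|\le\mu_v(a)kN<\eta kN,$$
so Lemma 4 gives $|X|\le2\mu_v(a)N$. Summing over $a$, at most $2N$ of the $ND$ occurrences of $v$ are light.

There are thus at most $2km/D$ light occurrences in total. Hence at most $4m/D$ constraints have $k/2$ or more light occurrences.

Let $m'$ be the number of satisfied constraints with fewer than $k/2$ light occurrences. Assign the variables of $\Phi$ independently, giving $v$ the value $a$ with probability
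$$\tfrac12\mu_v(a)+\tfrac1{2R}.$$
Consider one of these $m'$ constraints. At each occurrence, the common value read is chosen with probability at least $1/(2R)$. At each non-light occurrence, it is chosen with probability at least $R^{-1/2}/2$. So the corresponding constraint of $\Phi$ holds with probability at least $2^{-k}R^{-3k/4}$.

It follows that $m'\,2^{-k}R^{-3k/4}\le2R^{2-k}m$, and therefore
$$m'\le2^{k+1}R^{2-k/4}m=2^{k+1}R^{-s-1}m\le m/D.$$
In total, at most $5m/D$ constraints of $\Psi$ are satisfied. ∎

## 4. The variable gadget

Two vertex sets in a graph *touch* if they intersect or some edge joins them.

**Lemma 5.** *Let $P,R$ be powers of two with $R^3\le P$. Let $Q\ge1$ be an integer and put $D=PQ$. There are a graph $H$, with at most $6P^2Q$ vertices and maximum degree at most $Q$, and sets $S(i,a)\subseteq V(H)$ for $i\in[D]$ and $a\in[R]$, such that:*

1. *$|S(i,a)|\le3P$.*
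2. *If $a\ne b$, then $S(i,a)$ and $S(j,b)$ touch for all $i,j$, including $i=j$.*
3. *If $i\ne j$, then $S(i,a)$ and $S(j,a)$ do not touch.*

*If $Q=1$, then $H$ can be chosen to have no edges.*

*Proof.* For $Q=1$ we use the affine-plane gadget, as in [LST]. Identify $[D]$ with $\mathbb F_P$ and $[R]$ with a subset of $\mathbb F_P$. Let $H$ be the edgeless graph on $\mathbb F_P^2$, and put
$$S(i,a)=\{(x,ax+i):x\in\mathbb F_P\}.$$
Lines of different slopes meet, and distinct parallel lines do not.

Now let $Q$ be arbitrary. Call $a$ the *label* of a pair $(i,a)$. A *test* on $[n]\times[R]$ is a pair $T=(T_0,T_1)$ of disjoint subsets such that each label appears at most once in $T_0\cup T_1$. It *separates* two elements if one lies in $T_0$ and the other in $T_1$.

**Claim.** For every power of two $n\ge R$, there is a family of at most $2n^2+nR^3$ tests on $[n]\times[R]$ such that every element belongs to at most $2n+R^2$ tests, and every two elements with different labels are separated by some test.

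We use induction on $n$. For $n=R$, take one test consisting of two singletons for each pair with different labels. There are at most $R^4$ tests, and each element is in at most $R^2$.

For $n>R$, identify $[n]$ with $\mathbb F_n$ and the labels with distinct field elements. Split $\mathbb F_n$ into equal halves $I_0,I_1$. For each $(x,y)\in\mathbb F_n^2$, form the test
$$T_c=\{(i,a):i\in I_c,\ ax+i=y\},\qquad c\in\{0,1\}.$$
This is a test because $a$ determines $i$. Each element belongs to $n$ of these $n^2$ tests. If $a\ne b$, $i\in I_0$ and $j\in I_1$, then $(i,a)$ and $(j,b)$ are separated by the test at the intersection point of their lines.

To separate the remaining pairs, add the inductive families on $I_0\times[R]$ and $I_1\times[R]$. The total number of tests is at most
$$n^2+2\big(2(n/2)^2+(n/2)R^3\big)=2n^2+nR^3.$$
Each element belongs to at most $n+(n+R^2)$ of them. This proves the claim.

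Apply the claim with $n=P$. This gives at most $3P^2$ tests, with each element in at most $3P$. For each test $T$, let $H$ have a component $K_{Q,Q}$ with sides $\{(T,0,z):z\in[Q]\}$ and $\{(T,1,z):z\in[Q]\}$. Identify $[D]$ with $[P]\times[Q]$, and put
$$S((i,z),a)=\{(T,c,z):(i,a)\in T_c\}.$$

The bounds on $H$ and property 1 are immediate. A separating test supplies the edge needed for property 2.

For property 3, suppose $(i,z)\ne(j,z')$ and that both $S((i,z),a)$ and $S((j,z'),a)$ meet the component of $T$. The label $a$ appears only once in $T$, so $i=j$, and each of the two sets has exactly one vertex in this component, on the same side. Since $z\ne z'$, these vertices are distinct and nonadjacent. ∎

### Applying the gadget to a CSP

Let $\Psi$ be an instance as in Theorem 2, with $m$ constraints and $D=PQ$. It has $Km/D$ variables. For each variable $v$, take a copy of $H$ with sets $S_v(i,a)$. Let $H^*$ be the disjoint union of these copies, and call its vertices *ports*. Number the constraints $C$ containing $v$ by distinct indices $i_v(C)\in[D]$.

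As in the FGLSS reduction [FGLSS], a *candidate* is a pair $\tau=(C,\sigma)$, where $\sigma$ is a satisfying assignment of the constraint $C$. Define
$$S_\tau=\bigcup_{v\in C}S_v\big(i_v(C),\sigma(v)\big).$$
Two candidates *touch* if their sets touch in $H^*$.

**Lemma 6.** *There are at most $6KPm$ ports. Each $S_\tau$ has size at most $3KP$, and each port lies in $S_\tau$ for at most $R^3$ candidates $\tau$. The maximum number of pairwise non-touching candidates is $\mathrm{opt}(\Psi)$.*

*Proof.* The number of ports is at most $(Km/D)\cdot6P^2Q=6KPm$. The bound on $|S_\tau|$ follows from property 1. By property 3, a port lies in at most $R$ sets $S_v(i,a)$. Each of these is used only by candidates of one constraint, hence by at most $R^2$ candidates.

If two candidates disagree on a variable, they touch by property 2. If two distinct candidates agree on all common variables, they belong to different constraints, and by property 3 they do not touch. So pairwise non-touching families are exactly the families of mutually consistent satisfying assignments to distinct constraints. ∎

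## 5. Large graphs of small diameter

The next lemma keeps the dependence on $d$ polynomial. The construction is not mine. I recall it from a 2026 preprint on asymptotically attaining the Moore bound, which I believe is due to Cames van Batenburg and Korsky. Since I cannot check that reference, I include a proof.

**Lemma 7.** *For every $\ell\ge0$ and all sufficiently large $\delta$, there is a graph $W_\ell$ of maximum degree at most $\delta$ and diameter at most $\ell$, with a root vertex from which at least $\delta^\ell/2$ vertices are at distance exactly $\ell$.*

*Proof.* For $\ell=0$, take a single vertex. Otherwise put $n=2\ell+1$, and let $q$ be the largest prime with $(q+1)^{2\ell}\le\delta$. By the prime number theorem, $q^{2\ell}=(1-o(1))\delta$ as $\delta\to\infty$.

A *flag* is a chain $F_1\subset\dots\subset F_{2\ell}$ of subspaces of $\mathbb F_q^n$ with $\dim F_i=i$. Its *even part* is $(F_2,F_4,\dots,F_{2\ell})$ and its *odd part* is $(F_1,F_3,\dots,F_{2\ell-1})$. Each even or odd part extends to exactly $(q+1)^\ell$ flags, since each missing subspace is a choice of a line in a two-dimensional quotient.

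The vertices of $W_\ell$ are the even parts. Two distinct even parts are adjacent if some odd part forms a flag with each of them. The degree is at most $(q+1)^{2\ell}\le\delta$.

The number of flags is $\prod_{i=1}^n\frac{q^i-1}{q-1}\ge q^{\ell(2\ell+1)}$. Hence
$$|V(W_\ell)|\ge\frac{q^{\ell(2\ell+1)}}{(q+1)^\ell}=(1-o(1))\delta^\ell.$$

To bound the diameter, we use two classical facts.

- **Bruhat decomposition.** For any two flags, there is a basis with two orderings whose initial segments span the subspaces of the respective flags.
- **Odd–even transposition sort** [Kn, §5.3.4]. Any ordering of $n$ objects can be turned into any other in $n$ rounds. Odd-numbered rounds swap some of the position pairs $(1,2),(3,4),\dots$, and even-numbered rounds swap some of $(2,3),(4,5),\dots$.

Given two vertices, extend them to flags and transform one basis ordering into the other in this way. A swap of positions $i,i+1$ changes only $F_i$. Odd-numbered rounds therefore preserve the even part. Even-numbered rounds preserve the odd part, so each moves the even part along at most one edge. There are $\ell$ even-numbered rounds, so the diameter is at most $\ell$.

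Finally, choose any root. At most $\sum_{i<\ell}\delta^i=o(\delta^\ell)$ vertices are at distance less than $\ell$ from it, and all others are at distance exactly $\ell$. ∎

## 6. Proof of Theorem 1

### Parameters

Fix $d\ge3$ and let $\Delta$ be sufficiently large in terms of $d$. Put $h=\lfloor(d-3)/2\rfloor$, and define $Q$ according to the parity of $d$:

| parity of $d$ | $d$ | $r$ | $Q$ |
|---|---|---|---|
| odd | $2h+3$ | $h+1$ | $1$ |
| even | $2h+4$ | $h+2$ | $\lfloor\Delta/2\rfloor$ |

Set
$$s=5r,\qquad k=4s+12\le14d,\qquad K=k^2,\qquad g=\Big\lfloor\frac{\Delta}{4d}\Big\rfloor,\qquad\delta=\Delta-4g.$$
Let $R$ be the largest power of two not exceeding $\Delta^{1/4}$. Let $P$ be the largest power of two not exceeding $\Delta^{h+1}/(25dK)$. Put $D=PQ$.

Since $\delta\ge(1-1/d)\Delta$ and $(1-1/d)^{d-1}\ge1/e$, for large $\Delta$ we have
$$g\ge\frac{\Delta}{5d},\qquad\delta^j\ge\frac{\Delta^j}{3}\quad(0\le j\le d-1).\tag{1}$$
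Also, for large $\Delta$,
$$R\ge2^{k+1},\qquad R^3\le\min\{P,\Delta/4\},\qquad12<\frac{\Delta^r}{150dK}\le D\le\Delta^r\le R^s.\tag{2}$$

Thus Theorem 2 and Lemma 5 apply. Let $\Psi$ be an instance from Theorem 2, with $m$ constraints. By taking two disjoint copies if necessary, assume $m\ge2D$.

### The graph $G$

**Ports.** Start with the graph $H^*$ of Section 4. For odd $d$, use the edgeless gadget.

**Blocks.** For each candidate $\tau$, add a copy $B_\tau$ of $W_h$, with root $\rho_\tau$. Call the vertices of $B_\tau$ at distance exactly $h$ from the root its *outputs*. Join each port of $S_\tau$ to one output of $B_\tau$, giving each output at most $4g$ ports. This is possible because, by (1), the total capacity is at least
$$4g\cdot\frac{\delta^h}{2}\ge\frac{2\Delta^{h+1}}{15d}\ge3KP\ge|S_\tau|.$$

**Hubs.** A *hub* is a graph on $V(W_{d-3})\times[g]\times[g]$ with the following edges:

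- $(w,x,y)$ is adjacent to $(w',x,y)$ whenever $ww'$ is an edge of $W_{d-3}$;
- distinct vertices $(w,x,y)$ and $(w,x',y')$ are adjacent whenever $x=x'$ or $y=y'$.

By (1), its number of vertices $M$ satisfies
$$M\ge\frac{g^2\delta^{d-3}}2\ge\frac{\Delta^{d-1}}{150d^2}.\tag{3}$$

Partition the ports arbitrarily into $L=\lceil|V(H^*)|/M\rceil$ groups of size at most $M$, and add one hub for each group. Give the ports of a group distinct *addresses* among the vertices of its hub. Join a port with address $(w,x,y)$ to the $2g-1$ vertices $(w,x',y')$ of that hub with $x'=x$ or $y'=y$. A hub together with its group of ports is a *cluster*.

This completes $G$. Its vertex set is partitioned into blocks and clusters, and the only edges between two ports are those of $H^*$. All gadgets have constant size, so the construction takes deterministic polynomial time.

### Degrees

- A block vertex has degree at most $\delta+4g=\Delta$.
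- A hub vertex has degree at most $\delta+(2g-2)+(2g-1)\le\Delta$.
- A port has degree at most $Q+R^3+2g\le\Delta/2+\Delta/4+\Delta/6<\Delta$.

### The optimum

**Lemma 8.** *There are at most $m/D$ clusters, and any two vertices of one cluster are at distance at most $d-1$.*

*Proof.* For both parities, $\Delta^{2h+2}Q\le\Delta^{d-1}$. Hence $P^2Q\le\Delta^{d-1}/(625d^2K^2)$. By Lemma 6 and (3),
$$\frac{|V(H^*)|}{M}\le\frac mD\cdot\frac{6KP^2Q}{M}\le\frac mD\cdot\frac{900}{625K}\le\frac m{2D}.$$
So $L\le m/(2D)+1\le m/D$.

Regard each hub vertex as its own address. Take two vertices of one cluster, with addresses $(w,x,y)$ and $(w',x',y')$. The first is within distance 1 of the hub vertex $(w,x,y')$, and the second is within distance 1 of $(w',x,y')$. These two hub vertices lie in a common copy of $W_{d-3}$, so they are at distance at most $d-3$. ∎

**Lemma 9.** $\ \mathrm{opt}(\Psi)\le\alpha_d(G)\le\mathrm{opt}(\Psi)+m/D$.

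*Proof.* **Lower bound.** Let $\tau,\tau'$ be distinct non-touching candidates, and consider any path from $\rho_\tau$ to $\rho_{\tau'}$.

Edges leave a block only at its outputs. So the first vertex of the path outside $B_\tau$ is a port $u\in S_\tau$, reached after at least $h+1$ edges. Likewise, the last vertex outside $B_{\tau'}$ is a port $u'\in S_{\tau'}$, followed by at least $h+1$ edges.

The port $u$ occurs no later than $u'$. They are distinct and nonadjacent in $G$, because $\tau$ and $\tau'$ do not touch. The path therefore has length at least $2(h+1)+2\ge d$.

Thus the roots of pairwise non-touching candidates form a $d$-scattered set. Lemma 6 gives $\alpha_d(G)\ge\mathrm{opt}(\Psi)$.

**Upper bound.** Let $Z$ be $d$-scattered. By Lemma 8, at most $m/D$ of its vertices lie in clusters. Each block has diameter at most $h$, so it contains at most one vertex of $Z$.

Every vertex of $B_\tau$ is within distance $h+1$ of every port in $S_\tau$. Suppose distinct candidates $\tau,\tau'$ touch.

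- If their sets share a port, every vertex of $B_\tau$ is within distance $2h+2\le d-1$ of every vertex of $B_{\tau'}$.
- Otherwise an edge of $H^*$ joins their sets. Then $d$ is even, and all these distances are at most $2h+3=d-1$.

So the blocks that meet $Z$ belong to pairwise non-touching candidates. By Lemma 6, there are at most $\mathrm{opt}(\Psi)$ of them. ∎

### The gap

By Theorem 2 and Lemma 9, it is NP-hard to distinguish
$$\alpha_d(G)\ge m/2\qquad\text{from}\qquad\alpha_d(G)\le6m/D.$$
By (2) and $K\le196d^2$, the ratio between these thresholds is
$$\frac D{12}\ge\frac{\Delta^r}{1800\,dK}\ge\frac{\Delta^r}{352800\,d^3}>\frac{\Delta^r}{10^6d^3}.$$
This proves Theorem 1. ∎

## 7. Consequences

**Corollary 10.** *Assume P ≠ NP and fix $d\ge3$. As $\Delta\to\infty$, the best polynomial-time approximation ratio for $d$-Scattered Set on graphs of maximum degree at most $\Delta$ lies between $10^{-6}d^{-3}\Delta^r$ and $(1/3+o(1))\Delta^r$.*

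*Proof.* The lower bound is Theorem 1. For the upper bound, associate a set $A_v$ with each vertex $v$.

- If $d=2r+1$, let $A_v$ be the ball of radius $r$ around $v$.
- If $d=2r$, let $A_v$ consist of $v$ and all edges with an endpoint within distance $r-1$ of $v$.

For $u\ne v$, a common element of $A_u$ and $A_v$ gives a walk of length at most $d-1$ between them. Conversely, if their distance is at most $d-1$, a middle vertex (for odd $d$) or middle edge (for even $d$) of a shortest path lies in both sets. Hence $d$-scattered sets correspond exactly to packings of the sets $A_v$.

In both cases,
$$|A_v|\le1+\Delta\sum_{i=0}^{r-1}(\Delta-1)^i=(1+o(1))\Delta^r.$$
Now apply Cygan's algorithm, quoted in Section 1. ∎

The construction also removes the randomness from the linear hardness of set packing in [LST], at the price of a much smaller constant.

**Corollary 11.** *There is an absolute constant $c>0$ such that, for all large $\kappa$, packing sets of size at most $\kappa$ is NP-hard to approximate within $c\kappa$.*

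*Proof.* Use Theorem 2 with $s=3$, so that $K=576$. Let $R$ be the largest power of two with $3KR^3\le\kappa$, and take $D=P=R^3$ and $Q=1$. With the edgeless gadget, Lemma 6 gives a family of sets of size at most $\kappa$ whose maximum packing has size $\mathrm{opt}(\Psi)$. The gap is $D/10>\kappa/(240K)$. ∎

It remains open whether the factor $d^3$ in Theorem 1 can be replaced by an absolute constant.
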